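# One fixed point on $[0,\infty]$: a short proof of the Pareschi–Toscani self-similarity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pareschi and Toscani proved that rescaled solutions of the kinetic model with collision rule $v^*=pv+qw$ have uniformly bounded moments and converge exponentially to a unique profile. We observe that their hypothesis makes the Duhamel map a contraction on the whole closed time interval $[0,\infty]$. Its fixed point is the solution for $t<\infty$ and the profile for $t=\infty$. The moment bound and the decay rate are two invariant sets of this map. This gives a short, self-contained proof of the full theorem, for the velocity and wealth models together. The same contraction gives the Fokker–Planck limit of the velocity model, with a rate uniform in time.

## 1. The theorem and what is new

### Setting

Fix $p,q>0$. A *law* is a probability measure on $\mathbb R$. For laws $\mu,\nu$ and $r\ge0$ put
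$$
\hat\mu(\xi)=\int e^{-i\xi v}\,d\mu,\qquad M_r(\mu)=\int|v|^r\,d\mu,\qquad d_r(\mu,\nu)=\sup_{\xi\ne0}\frac{|\hat\mu(\xi)-\hat\nu(\xi)|}{|\xi|^r}.
$$
Let $Q\mu$ be the law of $pX+qY$, where $X,Y$ are independent with law $\mu$. Thus $\widehat{Q\mu}(\xi)=\hat\mu(p\xi)\hat\mu(q\xi)$. The kinetic equation of [PT], in Fourier form, is
$$
\partial_t\hat f_t+\hat f_t=\widehat{Qf_t},\qquad f_0=f. \tag{1}
$$
We index the two models by $\alpha\in\{1,2\}$.

- **Velocities** ($\alpha=2$): $\mathcal P_2$ is the set of laws with mean $0$ and variance $1$.
- **Wealth** ($\alpha=1$): $\mathcal P_1$ is the set of laws on $[0,\infty)$ with mean $1$.

Set
$$
c=\frac{p^\alpha+q^\alpha-1}{\alpha},\qquad a_r=p^r+q^r,\qquad b_r=1+cr,\qquad \lambda_r=b_r-a_r .
$$
If the laws $f_t$ solve (1), the *rescaled solution* is defined by $\hat g_t(\xi)=\hat f_t(e^{-ct}\xi)$. It is *stationary* if it does not depend on $t$.

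In the notation of [PT], $-\lambda_{\alpha+\delta}$ is $\mathcal S_{p,q}(\delta)$ when $\alpha=2$ and $\mathcal R_{p,q}(\delta)$ when $\alpha=1$. The function $r\mapsto\lambda_r$ is concave and vanishes at $\alpha$. So if $s>\alpha$ and $\lambda_s>0$, then $\lambda_r>0$ for all $\alpha<r\le s$.

**Theorem 1** ([PT, Theorems 3.5 and 3.12]). *Let $s=\alpha+\delta$ with $\delta>0$ and $\lambda_s>0$. Let $f\in\mathcal P_\alpha$ have $M_s(f)<\infty$.*

**(a)** *There is exactly one rescaled solution $(g_t)$ with $g_0=f$, and exactly one stationary solution $g_\infty$ in $\mathcal P_\alpha$.*

**(b)** *There is a constant $K_0=K_0(p,q,\alpha,\delta)$ such that*
$$M_s(g_t)\le\max\{M_s(f),K_0\}\qquad(0\le t\le\infty).$$
*If $\alpha=2$ and $\delta\le1$, one can take $K_0=(p^2q^\delta+q^2p^\delta)/\lambda_s$.*

**(c)** *For $\alpha<r\le s$ and $t\ge0$,*
$$d_r(g_t,g_\infty)\le e^{-\lambda_rt}\,d_r(f,g_\infty).$$
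*The right side is finite whenever $r\le\alpha+1$.*

The explicit moment bound in [PT] is $M_s(f)+K_0$, which (b) implies. Their decay estimate is the case $r=s$ of (c).

### Previous proofs

Pareschi and Toscani [PT] take existence from Wild sums. They prove decay of $d_r$ by Gronwall's lemma and bound the moments by a differential inequality, indicating an iteration for larger $\delta$. They then extract a limit by Prokhorov's theorem, show that it does not depend on the subsequence, and show that it is stationary.

Two more general theories cover the convergence to the profile.

- Bobylev, Cercignani and Gamba [BCG], extending [BC], treat multilinear Maxwell models. They use Picard iteration on short time intervals with continuation, an operator form of Gronwall's lemma, a separate construction of the profile, and a separate study of its moments.
- Bassetti and Ladelli [BL] treat data in the domain of normal attraction of a stable law. They obtain rates in Wasserstein and Zolotarev metrics and the moment criterion for the profile. They use random recursive trees, martingales, a central limit theorem and fixed points of smoothing transformations.

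### What is new

The contribution is the proof. The works above construct the solution and the profile separately and then connect them. Here one application of Banach's theorem constructs both, and the estimates come with the construction.

| Task | In [PT] | Here |
|---|---|---|
| Global solution | Wild sums | the fixed point at $t<\infty$ |
| Profile | compactness, uniqueness of the limit, passage to the limit in the equation | the same fixed point at $t=\infty$ |
| Moments | differential inequality, iterated for larger $\delta$ | an invariant set, for every $\delta$ |
| Rate | Gronwall's lemma | an invariant subset |

No moment is differentiated in time, so we need no prior argument that moments stay finite. Beyond calculus and basic integration theory, the proof uses only Banach's fixed point theorem and Lévy's continuity theorem.

The individual ingredients are known. The metric $d_r$ comes from [GTW], and the integral form of the stationary equation appears in [BC, BL]. The inequality giving the explicit $K_0$ is the one used in [PT]. Moment bounds for a time-discrete integral scheme appear in [FPTT]. Contractions for recursive distributional equations are standard in probability; see [JN] for a continuous time parameter. To my knowledge, Theorem 1 has not previously been reduced to a single contraction.

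## 2. Proof of Theorem 1

### The map

A *path* is a family of laws $\mu=(\mu_t)_{0\le t\le\infty}$ such that $\hat\mu_t(\xi)$ is Borel in $t$. Define a path $\Gamma_f\mu$ by
$$
\widehat{(\Gamma_f\mu)_t}(\xi)=e^{-t}\hat f(e^{-ct}\xi)+\int_0^te^{-u}\,\widehat{Q\mu_{t-u}}(e^{-cu}\xi)\,du. \tag{2}
$$
At $t=\infty$, here and below, the first term is omitted and $\infty-u=\infty$. Formula (2) describes a mixture of dilated laws with total weight one, so it defines a law.

By variation of constants in (1), $(g_t)_{t<\infty}$ is a rescaled solution with datum $f$ if and only if $g_t=(\Gamma_fg)_t$ for all finite $t$. At $t=\infty$ the fixed point equation reads
$$
\hat g_\infty(\xi)=\int_0^\infty e^{-u}\,\widehat{Qg_\infty}(e^{-cu}\xi)\,du. \tag{3}
$$
This says exactly that $g_\infty$ is stationary. Indeed, if (3) holds, the part of the integral over $u>t$ equals $e^{-t}\hat g_\infty(e^{-ct}\xi)$, so the constant path $g_\infty$ is fixed by $\Gamma_{g_\infty}$. For the converse, let $t\to\infty$ in (2).

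Taking moments of the mixture (2) gives
$$
M_r\big((\Gamma_f\mu)_t\big)=e^{-b_rt}M_r(f)+\int_0^te^{-b_ru}M_r(Q\mu_{t-u})\,du. \tag{4}
$$
Characteristic functions have modulus at most one, so for any two laws
$$
|\widehat{Q\mu}-\widehat{Q\nu}|(\xi)\le|\hat\mu-\hat\nu|(p\xi)+|\hat\mu-\hat\nu|(q\xi). \tag{5}
$$
Hence, if two paths satisfy $d_r(\mu_t,\nu_t)\le w(t)$, then
$$
d_r\big((\Gamma_f\mu)_t,(\Gamma_{f'}\nu)_t\big)\le e^{-b_rt}d_r(f,f')+a_r\int_0^te^{-b_ru}\,w(t-u)\,du. \tag{6}
$$

### One collision

**Lemma 2.** *There is $K_0$, as in Theorem 1(b), such that for every $K\ge K_0$ and every $\mu\in\mathcal P_\alpha$,*
$$M_s(\mu)\le K\quad\Longrightarrow\quad M_s(Q\mu)\le b_sK.$$

*Proof.* For $x\ge y\ge0$, the mean value theorem gives $(x+y)^s\le x^s+s(2x)^{s-1}y$. So for all real $x,y$,
$$|x+y|^s\le|x|^s+|y|^s+s2^{s-1}\big(|x|^{s-1}|y|+|x||y|^{s-1}\big).$$
Put $x=pX$ and $y=qY$, and use $\mathbb E|X|\le1$ and $\mathbb E|X|^{s-1}\le K^{1-1/s}$. This gives
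$$M_s(Q\mu)\le a_sK+BK^{1-1/s},\qquad B=s2^{s-1}(p^{s-1}q+pq^{s-1}).$$
Thus $K_0=(B/\lambda_s)^s$ works.

For the stated constant when $\alpha=2$ and $\delta\le1$, use instead $|x+y|^s\le(x+y)^2(|x|^\delta+|y|^\delta)$. The terms coming from $2xy$ have mean zero, and $\mathbb E|X|^\delta\le1$. Hence $M_s(Q\mu)\le a_sK+p^2q^\delta+q^2p^\delta$. ∎

### The fixed point

Fix $K\ge\max\{M_s(f),K_0\}$ and let $\rho=\min\{s,\alpha+1\}$. Put
$$\mathcal K=\{\mu\in\mathcal P_\alpha:M_s(\mu)\le K\}.$$
Let $\mathcal X$ be the set of paths with values in $\mathcal K$, with the metric
$$D(\mu,\nu)=\sup_{0\le t\le\infty}d_\rho(\mu_t,\nu_t).$$

This metric is finite. For $\alpha<r\le\rho$, Taylor's formula gives $|e^{ix}-\sum_{k\le\alpha}(ix)^k/k!|\le2|x|^r$. Laws in $\mathcal K$ share their moments up to order $\alpha$, so
$$d_r(\mu,\nu)\le2M_r(\mu)+2M_r(\nu)\le4(1+K)\qquad(\mu,\nu\in\mathcal K). \tag{7}$$

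It is also complete. A $d_\rho$-Cauchy sequence in $\mathcal K$ has locally uniformly convergent characteristic functions. By Lévy's theorem it converges weakly to a law, and the Cauchy bound then gives convergence in $d_\rho$. The limit lies in $\mathcal K$ by Fatou's lemma and the uniform integrability of $|v|^\alpha$. So $\mathcal K$ is complete, and hence so is $\mathcal X$.

**Step 1: solution, profile and moments.** Let $\mu\in\mathcal X$. By (4) and Lemma 2,
$$M_s\big((\Gamma_f\mu)_t\big)\le Ke^{-b_st}+Kb_s\int_0^te^{-b_su}\,du=K.$$
Since $M_\alpha(Q\mu_t)=a_\alpha=b_\alpha$, the same computation gives $M_\alpha((\Gamma_f\mu)_t)=1$. The map also preserves zero mean when $\alpha=2$, and support in $[0,\infty)$ when $\alpha=1$. Thus $\Gamma_f$ maps $\mathcal X$ into itself.

By (6) with $w$ constant,
$$D(\Gamma_f\mu,\Gamma_f\nu)\le\frac{a_\rho}{b_\rho}\,D(\mu,\nu),\qquad\text{and}\qquad 0<\frac{a_\rho}{b_\rho}<1 . \tag{8}$$
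Banach's theorem gives a fixed point $g\in\mathcal X$. Its values at finite times form a rescaled solution, its value $g_\infty$ is stationary, and all its values lie in $\mathcal K$. Taking the least allowed $K$ proves existence in (a) and the bound (b).

**Step 2: the rate.** Fix $\alpha<r\le s$ and let $H=d_r(f,g_\infty)$. By (7), $H$ is finite if $r\le\alpha+1$. If $H=\infty$ there is nothing to prove. Otherwise consider
$$\mathcal Y=\{\mu\in\mathcal X:\ d_r(\mu_t,g_\infty)\le He^{-\lambda_rt}\text{ for all }t<\infty\}.$$
This set contains the constant path $g_\infty$. It is closed, because convergence in $D$ implies pointwise convergence of characteristic functions. It is invariant under $\Gamma_f$, by (6) with $f'=\nu_t=g_\infty$ and the identity
$$e^{-b_rt}+a_r\int_0^te^{-b_ru}e^{-\lambda_r(t-u)}\,du=e^{-\lambda_rt}.$$
So $\mathcal Y$ contains the fixed point $g$. This is (c).

**Step 3: uniqueness, also outside $\mathcal X$.** Two rescaled solutions with the same datum satisfy $d_0(g_t,g'_t)\le2$. Applying (6) repeatedly with $r=0$ improves this to $2(2t)^n/n!$ for every $n$. So they coincide.

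Let $g'\in\mathcal P_\alpha$ be stationary. The function $|\hat g'-\hat g_\infty|$ is bounded, and it is $o(|\xi|^\alpha)$ at $0$. So for each $\varepsilon>0$ there is $C$ with
$$|\hat g'-\hat g_\infty|(\xi)\le\varepsilon|\xi|^\alpha+C|\xi|^s\qquad(\xi\in\mathbb R).$$
Inserting this bound in (3) and (5) multiplies $\varepsilon$ by $a_\alpha/b_\alpha=1$ and $C$ by $a_s/b_s<1$. Iterating, and then letting $\varepsilon\to0$, gives $g'=g_\infty$. ∎

This completes the proof of Theorem 1. The remaining sections give two consequences.

## 3. Power-like tails

In [PT] the tails of $g_\infty$ are read off from a formal expansion of $\hat g_\infty$. The rigorous moment criterion is known [BL]. It follows quickly from (4) by a superadditivity argument familiar from the theory of smoothing transformations (see [DL]).

**Corollary 3.** *In the setting of Theorem 1, let $r>\alpha$. Then $M_r(g_\infty)<\infty$ if and only if $\lambda_r>0$.*

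*Proof.* If $\lambda_r>0$, apply Theorem 1 with $s=r$ and any compactly supported datum in $\mathcal P_\alpha$.

Conversely, suppose $M_r(g_\infty)<\infty$. Then (4) at $t=\infty$ forces $b_r>0$ and $M_r(Qg_\infty)=b_rM_r(g_\infty)$. It remains to show that $M_r(Qg_\infty)>a_rM_r(g_\infty)$.

For $\alpha=1$ this follows from $(x+y)^r>x^r+y^r$ for $x,y>0$. For $\alpha=2$, uniqueness shows that $g_\infty$ is even, and we use
$$\tfrac12\big(|x+y|^r+|x-y|^r\big)\ge(x^2+y^2)^{r/2}>|x|^r+|y|^r\qquad(xy\ne0).$$
In both cases equality holds when $xy=0$, and $g_\infty$ is not concentrated at $0$. ∎

If $\max\{p,q\}>1$ or $c<0$, then $\lambda_r\to-\infty$. In that case $\lambda$ has exactly one zero $\kappa>\alpha$, and $g_\infty$ has finite moments precisely below order $\kappa$. Otherwise $\lambda$ is nondecreasing and all moments are finite.

## 4. The Fokker–Planck limit

Take $\alpha=2$, fix $\ell\ge0$, and let $p=1\pm\ell q$. Write $h^q_\tau=g_{\tau/q^2}$ for $0\le\tau\le\infty$. Theorem 3.7 of [PT] states that, along a subsequence $q\to0$, $h^q$ converges to a weak solution of
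$$\partial_\tau h=\tfrac12\partial_v^2\big((1+\ell^2v^2)h\big)+\tfrac12(1+\ell^2)\,\partial_v(vh).$$
With $L\phi=\frac12(1+\ell^2v^2)\phi''-\frac12(1+\ell^2)v\phi'$, the weak form is
$$\int\phi\,dh_\tau=\int\phi\,df+\int_0^\tau\!\!\int L\phi\,dh_\sigma\,d\sigma\qquad(\phi\in C_c^\infty). \tag{9}$$
The contraction (8) removes the subsequence and gives a rate uniform in time, including $\tau=\infty$. For the conservative Kac equation, a uniform rate was proved in [FG].

**Theorem 4.** *Let $f\in\mathcal P_2$ have a finite moment of some order greater than $2$. Choose $\delta\in(0,1]$ with $\ell^2\delta<1$ and $M_s(f)<\infty$, where $s=2+\delta$. Then there is a path $h$ in $\mathcal P_2$ satisfying (9) such that, for small $q$,*
$$\sup_{0\le\tau\le\infty}d_s(h^q_\tau,h_\tau)\le Cq^\delta .$$
*The law $h_\infty$ has density proportional to $(1+\ell^2v^2)^{-3/2-1/(2\ell^2)}$, or to $e^{-v^2/2}$ if $\ell=0$.*

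*Proof.* All constants $C$ are independent of $q$.

**One space for all small $q$.** We have $c=\pm\ell q+\frac12(1+\ell^2)q^2$. Expanding $p^s$ gives
$$\lambda_s=\tfrac s2(1-\ell^2\delta)q^2+O(q^s)\ge q^2/C .$$
Taylor's formula with integral remainder and the subadditivity of $|x|^\delta$ give
$$|x+y|^s\le|x|^s+s|x|^\delta xy+3|x|^\delta y^2+|y|^s.$$
Hence $M_s(Q\mu)\le a_sM_s(\mu)+3p^\delta q^2$ on $\mathcal P_2$, and Lemma 2 holds with $K_0=3p^\delta q^2/\lambda_s\le C$. We may therefore use the same space $(\mathcal X,D)$, with $\rho=s$, for all small $q$.

**Consistency.** The rescaled equation is $\partial_t\hat g_t=A_qg_t$, where
$$A_q\mu(\xi)=\widehat{Q\mu}(\xi)-\hat\mu(\xi)-c\xi\hat\mu'(\xi).$$
Let $\mu\in\mathcal K$, $\phi(v)=e^{-i\xi v}$ and $Z=Y\pm\ell X$. Then
$$A_q\mu(\xi)=\mathbb E\big[\phi(X+qZ)-\phi(X)-cX\phi'(X)\big].$$
Expand to second order, using $\mathbb E[Z\mid X]=\pm\ell X$, $\mathbb E[Z^2\mid X]=1+\ell^2X^2$ and $|\phi''(x)-\phi''(y)|\le2|\xi|^s|x-y|^\delta$. The result is
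$$\Big|q^{-2}A_q\mu(\xi)-\int L\phi\,d\mu\Big|\le(1+\ell)^sK\,q^\delta|\xi|^s. \tag{10}$$

**Convergence.** Let $q'\le q$ and $\mu_t=h^{q'}_{q^2t}$. Applying (10) for both $q$ and $q'$ gives
$$\partial_t\hat\mu_t=(q/q')^2A_{q'}\mu_t=A_q\mu_t+R_t,\qquad|R_t(\xi)|\le Cq^s|\xi|^s.$$
This also holds at $t=\infty$, with left side zero. Integrate the $u$-derivative of $e^{-u}\hat\mu_{t-u}(e^{-cu}\xi)$ over $[0,t]$. With $c$ and $\Gamma_f$ corresponding to $q$, we obtain
$$\hat\mu_t(\xi)-\widehat{(\Gamma_f\mu)_t}(\xi)=\int_0^te^{-u}R_{t-u}(e^{-cu}\xi)\,du.$$
So $D(\mu,\Gamma_f\mu)\le Cq^s/b_s$, and (8) yields
$$D(h^{q'},h^q)=D(\mu,g)\le\frac{D(\mu,\Gamma_f\mu)}{1-a_s/b_s}\le\frac{Cq^s}{\lambda_s}\le Cq^\delta.$$
By completeness, $h^q$ converges to some $h\in\mathcal X$ at this rate.

**The limit.** Apply (10) to $h^q_\sigma$, integrate over $0\le\sigma\le\tau$ and let $q\to0$. Since $L\phi=O(1+v^2)$ and $M_s\le K$, we get (9) for $\phi=e^{-i\xi v}$. Fourier inversion gives it for $\phi\in C_c^\infty$.

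Likewise, $A_qh^q_\infty=0$ gives $\int L\phi\,dh_\infty=0$. So the distribution $((1+\ell^2v^2)h_\infty)'+(1+\ell^2)vh_\infty$ is constant. It is odd because $h_\infty$ is even, so it vanishes. Solving this first-order equation gives the stated density. ∎

**Remark.** By interior parabolic regularity, $h_\tau$ has a smooth density for $\tau>0$.

Equation (9) also extends to the unbounded test functions of [PT]. Suppose $M_r(f)<\infty$ with $r>2$, and put $V=(1+v^2)^{r/2}$, so that $LV\le CV$. If $\Psi$ is smooth, concave, nondecreasing and eventually constant, with $\Psi(0)=0$, then $L\Psi(V)\le C\Psi(V)$. Testing with $\Psi(V)$ and letting $\Psi$ increase to the identity gives $\int V\,dh_\tau\le e^{C\tau}\int V\,df$. Cutoff and mollification then extend (9) to all $\phi\in C^2$ with $\phi''=O(1+|v|^{r-2})$.

The Fokker–Planck limit of the wealth model, a separate result of [PT], is not treated here.
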